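\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\newcommand{\QI}{\mathcal{QI}}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title{Optimal recycling in entanglement-assisted weak-value-amplification metrology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Recycling and entanglement both make weak-value amplification more efficient, but loss and the walk-off of the pointer limit their combined gain. Here we find in closed form the largest quantum Fisher information that a lossy $n$-qubit probe can deliver in $T$ rounds. The result is exact for every $T$, every loss $\gamma$ per pass and every survival probability, and the optimum is taken over all adaptive protocols. It is attained by a dual-recycling cavity with switched mirrors. The optimum approaches the known loss limit $4n^2(1-\gamma)/\gamma^2$ exponentially in $T$. In contrast, a cavity with a fixed input mirror leaves a gap of at least order $T^{-2}$, and power recycling cannot exceed $4n^2/\gamma$. The switched cavity also removes the walk-off error, with the highest detection probability that any protocol can have at the same amplification. Finally, we determine the largest advantage that entanglement can give when probes are lost independently.
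\end{abstract}

\maketitle

\section{Introduction}

In a weak measurement, a system is coupled only slightly to a meter and is then postselected. Aharonov, Albert and Vaidman showed that the pointer can then move much farther than any eigenvalue of the measured observable would suggest \cite{AAV}. This weak-value amplification (WVA) has been used to resolve the spin Hall effect of light \cite{Hosten}, beam deflections \cite{Dixon} and many other small effects \cite{RMP}. A large amplification requires a rare postselection, so WVA brings technical advantages \cite{Jordan} but no extra Fisher information per incident probe \cite{Ferrie}.

One remedy is to reuse the rejected light. Pulsed recycling \cite{Dressel,Krafczyk} and power recycling \cite{Lyons,Wang,Niu} raise the detected power, and dual recycling adds a second mirror at the dark port \cite{Meers,Dual}. Repeated traversals, however, reduce the pointer shift. This walk-off effect \cite{Dressel} can be filtered out for Gaussian pointers \cite{Lyons,Polar}. A second remedy is to entangle $n$ ancillas \cite{Pang14,Pang15}. Zhong \textit{et al}. \cite{Zhong} combined entanglement with power recycling. They obtained a larger detection probability and quantum Fisher information (QFI), and left the removal of the walk-off open.

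The limits set by loss have been studied in a separate line of work. The QFI per lost photon is bounded \cite{Escher,DM,Birchall}. Birchall \textit{et al}. came close to this bound with numerically optimized multistage interferometers \cite{Birchall}. Koppell and Kasevich showed that a weakly coupled chain interferometer reaches it as the number of stages tends to infinity \cite{KK}, and resonators reach the corresponding limits in the steady state \cite{Belsley,KK,Gorecki}. For finitely many passes, the optimum is known within restricted classes, such as uniform multipass schemes \cite{Wildfeuer} and product states with erasure detection \cite{Arieli}. For unrestricted protocols there are numerical methods \cite{Liu} and upper bounds that become tight asymptotically \cite{Kurdzialek}. To our knowledge, neither the exact optimum for a finite number of rounds nor a protocol attaining it has been given.

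In this paper we solve that problem for the probe and loss model of Ref.~\cite{Zhong}. We construct a cavity with switched mirrors and prove that no protocol does better, for any number of rounds and any survival probability. The main results are Eqs.~(\ref{frontier}) and (\ref{main}). Their common ceiling at $T\to\infty$ is the known loss limit, and what is new is the exact solution below it. We then treat walk-off errors, readout errors and independent losses.

\section{Entanglement-assisted weak-value-amplification setup}\label{setup}

We begin with the scheme of Refs.~\cite{Pang14,Zhong}. A \emph{probe} consists of $n$ ancilla qubits and a meter qubit. One pass applies
\begin{equation}
\hat U_g=e^{-ig\hat G},\quad \hat G=\hat A\otimes\hat\sigma_y,\quad
\hat A=\sum_{j=1}^n\hat\sigma_z^{(j)},
\end{equation}
where $g$ is to be estimated and $\|\hat G\|=n$. Let $\ket{\psi_\pm}=(\ket0^{\otimes n}\pm\ket1^{\otimes n})/\sqrt2$. We call $\ket{\mathrm c}=\ket{\psi_+}\ket0_p$ the carrier and $\ket{\mathrm s}=\ket{\psi_-}\ket1_p$ the signal. The interaction rotates one into the other,
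\begin{equation}\label{rot}
\begin{aligned}
\hat U_g\ket{\mathrm c}&=\cos ng\,\ket{\mathrm c}+\sin ng\,\ket{\mathrm s},\\
\hat U_g\ket{\mathrm s}&=\cos ng\,\ket{\mathrm s}-\sin ng\,\ket{\mathrm c}.
\end{aligned}
\end{equation}
Standard WVA sends $\ket{\mathrm c}$ through once and postselects the ancillas at an angle $\phi$, with $0<n\phi<\pi/2$. The meter is left in
\begin{equation}\label{standard}
\ket{\Phi_f}=i\sin n\phi\cos ng\,\ket0_p+\cos n\phi\sin ng\,\ket1_p .
\end{equation}
The pointer observable is $\hat\sigma_R=\hat\sigma_y$. We define the amplification $\mathcal A$ by $\langle\hat\sigma_R\rangle=-2\mathcal Ag+o(g)$, so that Eq.~(\ref{standard}) has $\mathcal A=n\cot n\phi$.

In each pass the probe is lost as a whole with probability $\gamma$, where $0<\gamma<1$. We write
\begin{equation}
\begin{gathered}
\eta=1-\gamma,\qquad L=\sqrt\eta,\qquad D_j=1-\eta^j,\\
\QI_\infty=4n^2\eta/\gamma^2 .
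\end{gathered}
\end{equation}
With a power-recycling mirror of reflection coefficient $r$, Ref.~\cite{Zhong} finds the detection probability and amplification
\begin{equation}\label{old}
\begin{aligned}
I_c&=\frac{(1-r^2)\sin^2n\phi}{(1-rL\cos n\phi)^2},\\
\mathcal A_c&=\frac{n(\cos n\phi-rL)}{(1-rL\cos n\phi)\sin n\phi},
\end{aligned}
\end{equation}
and the QFI $\QI_c=4I_c\mathcal A_c^2$. The maximum of $I_c$ is at $r=L\cos n\phi$, and $|\cos n\phi-rL|\le1-rL\cos n\phi$. Hence
\begin{equation}\label{oldbound}
I_c\le\frac1{1+\gamma\cot^2n\phi},\qquad \QI_c\le\frac{4n^2}{\gamma}.
\end{equation}
These expressions assign no loss to the last pass. We count the loss in every pass, so our comparisons favor power recycling by a factor $1/\eta$.

Next we specify the most general protocol with $T$ rounds. Let $\hat\Pi$ project onto the states in which the probe is in the sensing arm. A round acts trivially on the complement of $\hat\Pi$. On a probe state $\ket\chi$ in the arm it acts as
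\begin{equation}\label{pass}
\ket\chi\ket\varnothing_E\mapsto
L\,\hat U_g\ket\chi\ket\varnothing_E+\sqrt\gamma\,\ket{\mathrm{lost}}\ket\chi_E ,
\end{equation}
where $E$ is a fresh, inaccessible environment and $\ket\varnothing_E$ is its empty state. Before, between and after the rounds, any $g$-independent quantum operation is allowed. This includes mirrors, filters, lossless storage, entanglement with a quantum memory, detection of the loss, and measurement with feedback. The only restriction is that a lost probe is not replaced.

As in Ref.~\cite{Zhong}, we evaluate the information at $g=0$. Any other working point $g_0$ reduces to this one by applying $\hat U_{g_0}^\dagger$ in the arm. Let $p_t$ be the probability that the probe is lost in round $t$, and let $N_t=1-\sum_{j\le t}p_j$. The probe enters the arm with probability $p_t/\gamma$, so
\begin{equation}\label{hazard}
0\le p_t\le\gamma N_{t-1}.
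\end{equation}
The survival probability $P=N_T$ lies between $\eta^T$ and $1$.

\section{Switched dual recycling}\label{protocol}

We hold the interferometer on its dark fringe, with a power mirror at the port of $\ket{\psi_+}$ and a signal mirror at the port of $\ket{\psi_-}$. Both cavities are resonant. As in Ref.~\cite{Zhong}, a mirror acts on the probe as a whole. It turns a circulating amplitude $\xi$ and an incident amplitude $a$ into a circulating amplitude $r\xi+\sqrt{1-r^2}\,a$ and an outgoing amplitude $\sqrt{1-r^2}\,\xi-ra$.

The protocol loads the carrier for $k\ge1$ rounds, keeps the cavity closed for $m\ge0$ rounds, and releases the signal for $l\ge0$ rounds, with $k+m+l=T$. It has one continuous parameter $\alpha$. Define
\begin{equation}\label{params}
R=\frac{\alpha^2}{\alpha^2+\eta D_k},\quad
\beta_j=\frac{\eta D_k}{\alpha}+j\gamma,\quad \beta=\beta_m .
\end{equation}
Just before round $t$, the power and signal mirrors have the reflection coefficients
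\begin{equation}\label{mirrors}
\begin{aligned}
r_t&=\begin{cases}0,&t=1,\\ \eta,&2\le t\le k,\\ \eta/\alpha,&t=k+1,\\ 1,&t>k+1,\end{cases}\\
r'_t&=\begin{cases}1,&t\le k+m,\\ \eta/\beta,&t=k+m+1\le T,\\ \eta,&k+m+1<t\le T.\end{cases}
\end{aligned}
\end{equation}
If $k=T$, the step with $r_{k+1}$ takes place after the last round. At the end the cavity is emptied. The settings are admissible if $\alpha\ge\eta$ and, when $l\ge1$, $\beta\ge\eta$.

By Eq.~(\ref{rot}), the signal changes the carrier only at order $g^2$, so we can follow the carrier first. Put $x_0=0$ and
\begin{equation}\label{carrier}
x_t=\begin{cases}\sqrt R\,L^{k+1-t}/\alpha,&1\le t\le k,\\ \sqrt R\,L^{t-k-1},&t>k.\end{cases}
\end{equation}
The probe is sent in the state $\ket{\mathrm c}$, spread over the time bins $t=1,\dots,k+1$ with amplitudes $a_t=\sqrt{1-r_t^2}\,x_t$. Since $Lx_{t-1}=r_tx_t$, the outgoing amplitude at the power mirror vanishes, and the carrier enters round $t$ with amplitude $x_t$. The input is normalized, because
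\begin{equation}
\sum_ta_t^2=\gamma\sum_{t\le k}x_t^2+R=\frac{R\eta D_k}{\alpha^2}+R=1 .
\end{equation}
Thus $p_t=\gamma x_t^2$, and $N_t=R\eta^{t-k}$ for $t\ge k$. Loading with a rising exponential is a known idea. It is used in state transfer between resonators \cite{Jahne,Korotkov}, and it is the profile of the weakly coupled chain of Ref.~\cite{KK}.

Now write the signal amplitude, in units of $gnL/\gamma$, as $w_t$ before round $t$ and $z_t$ after it. To first order in $g$,
\begin{equation}
z_t=Lw_t+\gamma x_t,\qquad w_t=r'_tz_{t-1},\qquad z_0=0 .
\end{equation}
The loading stage gives $z_k=\gamma\sum_{t\le k}L^{k-t}x_t=\sqrt R\,\beta_0/L$. By induction,
\begin{equation}
z_{k+j}=\sqrt R\,L^{j-1}\beta_j,\qquad 0\le j\le m .
\end{equation}
The first step of the release stage sets $w_t=Lx_t$. Then $z_t=x_t$ and $w_{t+1}=\eta x_t=Lx_{t+1}$, so this relation persists. Each release round therefore adds $z_t^2-w_t^2=\gamma x_t^2$ to the squared norm of the signal, counted inside and outside the cavity together. The final squared norm is $S^2=z_{k+m}^2+\gamma\sum_{t=k+m+1}^Tx_t^2$, which gives
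\begin{equation}\label{S}
S^2=R\eta^{m-1}(\beta^2+\eta D_l),\qquad P=R\eta^{m+l}.
\end{equation}

The signal leaves in a temporal mode that does not depend on $g$. A fixed unitary moves it to the temporal mode of the carrier; no such step is needed when $l=0$. We then apply $\hat\sigma_z$ to one ancilla, controlled on the meter state $\ket1_p$, and give $\ket0_p$ a phase $i$. The ancillas factor out in the state $\ket{\psi_+}$, and the meter state is
\begin{equation}\label{meter}
\ket{\Phi}=i\sqrt P\,\ket0_p+g\,\frac{nLS}{\gamma}\ket1_p+O(g^2).
\end{equation}
The outcomes $\hat\sigma_R=\pm1$ have probabilities $P/2\mp g\sqrt P\,nLS/\gamma+O(g^2)$. Every surviving probe is thus detected, and the amplification and Fisher information are
\begin{equation}\label{achieved}
\mathcal A=\frac{nLS}{\gamma\sqrt P},\qquad \mathcal I=\QI_\infty S^2 .
\end{equation}

\section{Fisher information analysis}

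We now prove that no protocol of Sec.~\ref{setup} outperforms the switched cavity. We first reduce an arbitrary protocol to two sequences of numbers, and then optimize over these sequences.

\subsection{A bound for arbitrary protocols}

Dilate all operations to isometries. The QFI of the accessible output is at most $4\|\dot\Psi\|^2$ for any purification $\ket{\Psi}$, where the dot denotes $\partial_g$ at $g=0$ \cite{Fujiwara,Escher}. In the spirit of Ref.~\cite{Kurdzialek}, we choose the purification round by round. Operations between rounds do not change $\|\dot\Psi\|$.

Let $\ket\Psi$ be the total state before round $t$. Define
\begin{equation}
\ket u=-i\hat G\hat\Pi\ket\Psi,\quad \ket v=\hat\Pi\ket{\dot\Psi},\quad
y=\frac{\mathrm{Re}\langle u|v\rangle}{\|u\|}.
\end{equation}
Then $\|u\|\le n\sqrt{p_t/\gamma}$ and $|y|\le\|\dot\Psi\|$. After the map (\ref{pass}), apply $e^{ig\lambda\hat G}$ to the probe in $E$, with $\lambda=y/\|u\|$. If $u=0$, take $y=\lambda=0$. This operation does not affect any accessible state. The new state $\ket{\Psi'}$ has three orthogonal parts: outside the arm, transmitted, and newly lost. Therefore
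\begin{equation}\label{onestep}
\begin{aligned}
\|\dot\Psi'\|^2&=\|\dot\Psi\|^2-\|v\|^2+\eta\|v+u\|^2+\gamma\|v-\lambda u\|^2\\
&=\|\dot\Psi\|^2-y^2+\eta\,(y+\|u\|)^2 .
\end{aligned}
\end{equation}
The second line uses $\|v-\lambda u\|^2=\|v\|^2-y^2$ and $\|v+u\|^2=\|v\|^2-y^2+(y+\|u\|)^2$.

Let $s_t$ be the value of $\gamma\|\dot\Psi\|/(nL)$ after round $t$, so that $s_0=0$ and $\QI\le\QI_\infty s_T^2$. With $w=\gamma|y|/(nL)\le s_{t-1}$, Eq.~(\ref{onestep}) gives
\begin{equation}\label{step}
s_t^2\le s_{t-1}^2-w^2+\left(Lw+\sqrt{\gamma p_t}\right)^2 .
\end{equation}
The right side is the squared length of the plane vector $\big((s_{t-1}^2-w^2)^{1/2},\,Lw+\sqrt{\gamma p_t}\big)$. Let $\theta\in[0,\pi/2]$ be its polar angle, and put $h_t=\gamma\sin^2\theta$. Then
\begin{equation}
\begin{aligned}
s_t&\le\cos\theta\sqrt{s_{t-1}^2-w^2}+wL\sin\theta+\sqrt{\gamma p_t}\sin\theta\\
&\le\sqrt{1-h_t}\;s_{t-1}+\sqrt{h_tp_t},
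\end{aligned}
\end{equation}
by the Cauchy--Schwarz inequality for the first two terms. Iterating, we obtain
\begin{equation}\label{overlap}
\QI\le\QI_\infty\Big(\sum_{t=1}^T\sqrt{p_tq_t}\Big)^2,
\end{equation}
where
\begin{equation}\label{q}
q_t=h_t\prod_{j=t+1}^T(1-h_j),\qquad 0\le h_t\le\gamma .
\end{equation}
The sequence $q_t$ obeys the constraint (\ref{hazard}) with time reversed. The information is thus limited by the overlap of a forward and a backward decay profile, like the efficiency of state transfer between two resonators with bounded couplings \cite{Jahne,Korotkov}. Since $\sum_tp_t=1-P$ and $\sum_tq_t\le D_T$, a first consequence is
\begin{equation}\label{simple}
\QI\le\QI_\infty(1-P)(1-\eta^T).
\end{equation}
Without the last factor, this is the known bound per lost probe \cite{Escher,DM,Birchall}.

\subsection{Optimum at a given survival probability}

Fix $P$ with $\eta^T\le P<1$. Let $k$ be the largest integer in $\{1,\dots,T\}$ such that
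\begin{equation}\label{kP}
P\ge\frac{\eta^{T-k+1}}{\eta+D_k}.
\end{equation}
The value $k=1$ always qualifies. Put $R=P\eta^{k-T}$. Equation~(\ref{kP}) says that $R\ge\eta/(\eta+D_k)$. If $k<T$, its failure at $k+1$ says that $R<1/(1+\eta D_k)$. In all cases $R<1$, and Eq.~(\ref{params}) is solved by
\begin{equation}\label{alphaP}
\alpha=\sqrt{\eta D_kR/(1-R)} .
\end{equation}
The two inequalities for $R$ give $\alpha\ge\eta$, and $\alpha<1$ if $k<T$. In particular $\beta_0\le D_k<1$. Finally set
\begin{equation}\label{mP}
m=\min\Big\{T-k,\Big\lfloor\frac{1-\beta_0}{\gamma}\Big\rfloor\Big\},\quad l=T-k-m .
\end{equation}
Then $\beta\le1$, and $\beta>\eta$ if $l\ge1$. These parameters are admissible, and the switched cavity has survival probability $P$.

To bound all other protocols, introduce the weights
\begin{equation}\label{rho}
\rho_t=\begin{cases}\alpha,&t\le k,\\ \eta^{k+1-t},&k<t\le k+m,\\ \eta^{1-m}/\beta,&t>k+m.\end{cases}
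\end{equation}
The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\Big(\sum_t\sqrt{p_tq_t}\Big)^2\le\Big(\sum_t\frac{q_t}{\rho_t}\Big)\Big(\sum_t\rho_tp_t\Big).
\end{equation}

The first factor equals $W_T$, where $W_0=0$ and $W_t=(1-h_t)W_{t-1}+h_t/\rho_t$. Because $h_t\le\gamma$,
\begin{equation}\label{rule}
W_{t-1}\le B\le1/\rho_t\ \Longrightarrow\ W_t\le\eta B+\gamma/\rho_t .
\end{equation}
For $t\le k$ this rule yields $W_t\le D_t/\alpha$. Hence the inequality $W_{k+j}\le\eta^{j-1}\beta_j$ holds at $j=0$. Suppose it holds at $j-1$, with $1\le j\le m$. Since $\beta_{j-1}\le\beta-\gamma\le\eta$, the rule applies with $B=\eta^{j-2}\beta_{j-1}$ and gives the inequality at $j$. For $t>k+m$, $W_t$ is an average of $W_{t-1}$ and $1/\rho_t=\eta^{m-1}\beta$. We conclude that
\begin{equation}\label{A}
\sum_tq_t/\rho_t\le\eta^{m-1}\beta .
\end{equation}
The only condition on the parameters used here is $\beta\le1$.

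For the second factor, summation by parts gives
\begin{equation}\label{abel}
\sum_t\rho_tp_t=\rho_1-\rho_TP+\sum_{t=k}^{T-1}(\rho_{t+1}-\rho_t)N_t .
\end{equation}
The weights are nondecreasing. For $m\ge1$ this follows from $\alpha<1$ and $\beta\le1$, and for $m=0$ it follows from $\eta/\beta_0=\alpha/D_k>\alpha$. Equation~(\ref{hazard}) implies $N_t\le P\eta^{t-T}$, and the switched cavity has equality for all $t\ge k$. It therefore maximizes Eq.~(\ref{abel}). Inserting its values $p_t=\gamma x_t^2$ and using $\alpha(1-R)=R\beta_0$, we find
\begin{equation}\label{B}
\begin{aligned}
\sum_t\rho_tp_t&\le\alpha(1-R)+m\gamma R+R\eta D_l/\beta\\
&=R\,(\beta+\eta D_l/\beta).
\end{aligned}
\end{equation}
The product of the bounds (\ref{A}) and (\ref{B}) is exactly the $S^2$ of Eq.~(\ref{S}). \emph{The largest QFI of any $T$-round protocol with survival probability $P$ is therefore}
\begin{equation}\label{frontier}
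\boxed{\ \QI_T(P)=\frac{4n^2}{\gamma^2}\,\frac{P}{\eta^{l}}\left[\beta^2+\eta(1-\eta^l)\right]\ }
\end{equation}
\emph{with the parameters of Eqs.~(\ref{kP})--(\ref{mP}). The switched cavity attains it by measuring $\hat\sigma_R$.} For $P\ge\eta/(\eta+D_T)$ we have $k=T$, and Eq.~(\ref{frontier}) equals the right side of Eq.~(\ref{simple}).

\subsection{Optimum at a given number of rounds}

The maximum over $P$ follows from time reversal. By Eq.~(\ref{hazard}), $p_t=h'_t\prod_{j<t}(1-h'_j)$ with $h'_t=p_t/N_{t-1}\le\gamma$. The reversed sequence $p_{T+1-t}$ thus has the form (\ref{q}), and Eq.~(\ref{A}) applies to it. Suppose that $\beta\le1$ and that $\rho_t\rho_{T+1-t}=\kappa$ for all $t$. Then $\sum_t\rho_tp_t=\kappa\sum_tp_{T+1-t}/\rho_t$, and every protocol obeys
\begin{equation}\label{sym}
\QI\le\QI_\infty\,\kappa\,(\eta^{m-1}\beta)^2 ,
\end{equation}
whatever its survival probability.

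If $T\gamma<1$, take $k=1$, $m=T-1$, $l=0$ and $\alpha=\eta$. The cavity then simply passes the probe $T$ times. We have $R=\eta$, $\beta=T\gamma$ and $\kappa=\eta^{3-T}$. Equations~(\ref{achieved}) and (\ref{sym}) both give $4n^2T^2\eta^T$.

If $T\gamma\ge1$, take
\begin{equation}\label{kstar}
\begin{gathered}
k=l=\max\{j\ge1:\ \eta^j\le(T-2j+1)\gamma\},\\ m=T-2k .
\end{gathered}
\end{equation}
The set contains $j=1$, and its defining inequality forces $m\ge0$. Let $\alpha$ be the positive root of $F(a)=a^2-m\gamma a-\eta D_k$, so that $\beta=\alpha$. The choice of $k$ gives
\begin{equation}
\begin{aligned}
F(\eta)&=\eta\,[\eta^k-(m+1)\gamma]\le0,\\
F(1)&=\eta^{k+1}-(m-1)\gamma>0 .
\end{aligned}
\end{equation}
Hence $\eta\le\alpha=\beta<1$, and the parameters are admissible. The weights satisfy $\kappa=\eta^{1-m}$, so the bound (\ref{sym}) is $\QI_\infty\eta^{m-1}\alpha^2$. Equation~(\ref{S}) gives $S^2=R\eta^{m-1}(\alpha^2+\eta D_k)=\eta^{m-1}\alpha^2$, so the bound is attained. Substituting the root, we conclude that \emph{the largest QFI of any $T$-round protocol is $\QI_T=4n^2T^2\eta^T$ for $T\gamma<1$, and}
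\begin{equation}\label{main}
\boxed{\ \QI_T=n^2\eta^m\!\left[m+\sqrt{m^2+\frac{4\eta(1-\eta^k)}{\gamma^2}}\,\right]^2}
\end{equation}
\emph{for $T\gamma\ge1$, with $k$ and $m$ given by Eq.~(\ref{kstar}).}

Two cases are especially simple. If $T$ is even and $\eta^{T/2}\le\gamma$, then $m=0$ and
\begin{equation}\label{exp}
\QI_T=\QI_\infty\,(1-\eta^{T/2}).
\end{equation}
If $\gamma\to0$ with $T\gamma\to\tau>1$, then $\alpha\to1$, and Eq.~(\ref{kstar}) gives $m\gamma-\eta^k\to0$. It follows that $\QI_T/\QI_\infty\to e^{-\mu}$, where $\mu\in(0,1)$ solves $\mu-2\ln\mu=\tau$.

\subsection{Comparison with fixed cavities}

A matched resonator also reaches $\QI_\infty$ in the steady state \cite{Belsley,KK}, so we ask how quickly it can do so. Suppose the carrier circulates in a single mode behind a fixed mirror with $0\le r<1$. This covers the all-pass ring and dual recycling on the dark fringe. For an input pulse of any shape,
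\begin{equation}
x_t=rLx_{t-1}+\sqrt{1-r^2}\,a_t,\qquad x_0=0,
\end{equation}
with $\sum_t|a_t|^2\le1$ and $1-P=\gamma\sum_t|x_t|^2$. The sums run over $1\le t\le T$, and a detuning can be absorbed in the phases of $x_t$ and $a_t$. Put $\vartheta=\pi/(2T+1)$ and $\zeta=Le^{i\vartheta}$. The discrete Wirtinger inequality \cite{Fan} states that $\sum_t|x_t-x_{t-1}|^2\ge4\sin^2(\vartheta/2)\sum_t|x_t|^2$ when $x_0=0$. Therefore
\begin{equation}
\begin{aligned}
1-r^2&\ge\sum_t|x_t-rLx_{t-1}|^2\\
&\ge(1-rL)^2\sum_t|x_t|^2+rL\sum_t|x_t-x_{t-1}|^2\\
&\ge|1-r\zeta|^2\,(1-P)/\gamma .
\end{aligned}
\end{equation}
Since $|1-r\zeta|^2-|\zeta-r|^2=\gamma(1-r^2)$, this means $\sqrt P\ge|\zeta-r|/|1-r\zeta|$. The imaginary part of $(\zeta-r)(1-r\zeta^*)$ is $(1-r^2)L\sin\vartheta$, so
\begin{equation}\label{fixed}
\frac{\sqrt P}{1-P}\ge\frac{|\zeta-r|\,|1-r\zeta|}{\gamma(1-r^2)}\ge\frac L\gamma\sin\frac{\pi}{2T+1}.
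\end{equation}
By Eq.~(\ref{simple}), the relative gap $1-\QI/\QI_\infty$ is at least $P$. For large $T$ it is thus at least $[1-o(1)]\,\pi^2\eta/(2\gamma T)^2$.

We draw three conclusions. (i) At large $T$ the switched cavity exceeds the power-recycling ceiling (\ref{oldbound}) by a factor $\eta/\gamma$, or $1/\gamma$ if losses are counted alike. For $\gamma=0.1$ that ceiling is $\QI_c/4n^2\le10$, while Eq.~(\ref{main}) gives $58.4$, $79.1$ and $89.5$ at $T=20$, $40$ and $100$. (ii) Plain multipassing is optimal for $T\gamma\le1$, but its best value over all pass numbers is only a fraction $4/e^2$ of $\QI_\infty$ as $\gamma\to0$. In the example above it reaches $48.8$. (iii) Switching changes the approach to $\QI_\infty$ from polynomial to exponential, and Eq.~(\ref{exp}) is the fastest approach possible. For $\gamma=0.1$ and $T=200$, the relative gap is $2.7\times10^{-5}$ with switching and more than $5\times10^{-3}$ with any fixed input mirror.

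\section{Error analysis}

We now turn to the two errors studied in Ref.~\cite{Zhong}, and then relax the assumption that all entangled particles are lost together.

\subsection{Walk-off errors}

Walk-off is the reduction of $\mathcal A$ below the standard value $n\cot n\phi$. To remove it, suppose that $\gamma\cot n\phi\le D_T$, and choose
\begin{equation}
k=T,\qquad \alpha=\frac{\eta D_T}{\gamma}\tan n\phi\ \ge\ \eta .
\end{equation}
Then $\beta=\gamma\cot n\phi$, and Eqs.~(\ref{S}) and (\ref{achieved}) give $\mathcal A=n\beta/\gamma=n\cot n\phi$. To first order in $g$, the normalized meter state (\ref{meter}) is the standard state (\ref{standard}). The walk-off therefore vanishes for every $n$, and the detection probability is
\begin{equation}\label{Pd}
P_d=\left[1+\frac{\gamma^2\cot^2n\phi}{\eta\,(1-\eta^T)}\right]^{-1}.
\end{equation}

No protocol without walk-off has a larger $P_d$. Indeed, a binary pointer with amplification $\mathcal A$ that is detected with probability $P_d$ carries Fisher information of at least $4P_d\mathcal A^2$. Since $P_d\le P$, Eq.~(\ref{simple}) gives $4P_d\mathcal A^2\le\QI_\infty(1-P_d)D_T$. Equation~(\ref{Pd}) is the case of equality.

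The same argument settles every other amplification $\mathcal A>0$, including the range $\gamma\cot n\phi>D_T$. The optimal detection probability is
\begin{equation}
\sup_P\ \min\left\{P,\ \frac{\QI_T(P)}{4\mathcal A^2}\right\}.
\end{equation}
For each $P$, the minimum is reached by attenuating one of the two components of Eq.~(\ref{meter}) until the amplification equals $\mathcal A$.

The loss enters Eq.~(\ref{Pd}) as $\gamma^2$ when $T\gamma\gg1$, whereas it enters Eq.~(\ref{oldbound}) as $\gamma$. Take $n=4$, $\phi=0.1$ and $\gamma=0.1$, one of the cases considered in Ref.~\cite{Zhong}. Power recycling detects at most $64\%$ of the probes, and at that setting it keeps $42\%$ of the pointer shift. The switched cavity with $T=40$ detects $94\%$ and keeps the whole shift.

Mirrors and postselection alone cannot achieve this quadratic suppression. To see why, consider any unitary optics and any postselection projector $\hat Q$ that do not act on the meter. Then $\hat\sigma_R$ is conserved. Its outcomes $\pm1$ have probabilities $\|\hat Q\psi(\pm g)\|^2/2$, where $\ket{\psi(g)}$ is the surviving state computed with $\hat A$ in place of $\hat G$. With $\ket f=\hat Q\ket{\psi(0)}/\sqrt{P_d}$, it follows that
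\begin{equation}
|\mathcal A|\sqrt{P_d}\le|\langle f|\dot\psi\rangle|
=L\,\Big|\sum_t\langle f_t|\hat A\hat\Pi|\psi_t\rangle\Big| .
\end{equation}
Here $\ket{\psi_t}$ is the input propagated forward to just before round $t$, and $\ket{f_t}$ is $\ket f$ propagated backward to just after it. Crossing round $t$ lowers their squared norms by $\gamma\|\hat\Pi\psi_t\|^2$ and $\gamma\|\hat\Pi f_t\|^2$, respectively. Both squared norms start at $1$. Neither can fall below $P_d$, because the two states have overlap $\sqrt{P_d}$ at equal times. The Cauchy--Schwarz inequality then gives
\begin{equation}
1-P_d\ge\frac{\gamma\,|\mathcal A|}{nL}\sqrt{P_d}\,.
\end{equation}
At fixed amplification, the undetected fraction is therefore at least of first order in $\gamma$, however many rounds are used. The switched cavity escapes this bound through its single meter-controlled gate.

\subsection{Readout errors}

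In the model of Refs.~\cite{Pang15,Zhong}, a misread ancilla causes a wrong postselection decision. The protocol of Sec.~\ref{protocol} accepts every surviving probe and never reads the ancillas. Errors of this kind thus change neither the pointer shift nor the Fisher information.

The meter must still be read, and the final gate may be imperfect. If these faults flip the outcome of $\hat\sigma_R$ with probability $\epsilon$, the outcome probabilities become $(P/2)[1\mp2(1-2\epsilon)\mathcal Ag]$ to first order. The shift is multiplied by $1-2\epsilon$ and the Fisher information by $(1-2\epsilon)^2$, for any $n$ and $T$.

\subsection{Independent losses}

The factor $n^2$ above, like that of Ref.~\cite{Zhong}, refers to a fixed loss of the whole probe. If each ancilla has transmission $\eta_1$ and any loss spoils the probe, our formulas apply with $\eta=\eta_1^n$. A general protocol could, however, reuse the particles that remain. We therefore consider $M$ probes with $n=1$, each carrying its own meter and each lost independently. They may be entangled and controlled jointly in any way.

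Treat the $M$ passes of a round one after another. The derivation of Eq.~(\ref{step}) applies to each pass, and maximizing over $w$ shows that $s^2$ grows by at most the probability of a loss in that pass. At most $MD_T$ probes are lost on average, so
\begin{equation}\label{many}
\QI\le\frac{4\eta}{\gamma^2}\,MD_T ,
\end{equation}
in agreement with Refs.~\cite{DM,Birchall}.

This bound is tight as $M\to\infty$ at fixed $T$. By Eq.~(\ref{rot}), each probe is a qubit rotated through the Bloch angle $2g$. In Pauli units, there are spin-squeezed states of $K$ qubits with mean spin $K[1-o(1)]$ and transverse variance $o(K)$ \cite{KU}. After one pass, the transverse spin of the survivors has slope $2\eta K[1-o(1)]$ and variance $\eta\gamma K+o(K)$. This gives the known Fisher information $(4\eta K/\gamma)[1-o(1)]$ \cite{Arieli}. Now read out the survivors nondestructively and squeeze them again after every round. The number entering round $t$ is binomial with mean $M\eta^{t-1}$, and the informations of the rounds add. Their sum equals the right side of Eq.~(\ref{many}) to leading order in $M$.

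Separately processed probes give at best $M\QI_T$. \emph{The largest factor by which entanglement and joint control can raise the QFI, as a supremum over $M$, is therefore exactly}
\begin{equation}\label{gain}
\mathcal G_T=(1-\eta^T)\,\frac{\QI_\infty}{\QI_T}.
\end{equation}
It equals the familiar $1/\gamma$ for one round, tends to $e-1$ for $T=1/\gamma\to\infty$, and equals $1+\eta^{T/2}$ under the conditions of Eq.~(\ref{exp}). Equations~(\ref{exp}) and (\ref{many}) also show that, once $\eta^T\le\gamma$, unentangled probes recycled for $2T$ rounds do at least as well as any entangled protocol with $T$ rounds.

\section{Conclusion}

We have determined the exact limit of cyclic weak-value metrology with a lossy probe, for any number of rounds and any survival probability. A dual-recycling cavity with switched mirrors attains it, so quantum memories, intermediate measurements and feedback give no further gain. Compared with entanglement-assisted power recycling, the attainable Fisher information rises from order $n^2/\gamma$ to order $n^2/\gamma^2$. Compared with fixed resonators, the approach to the loss limit becomes exponential. The same cavity removes the walk-off error at the highest possible detection probability.

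These results concern local estimation. They assume that the mirrors can be switched within one round trip and that switching and output mode conversion add no loss. For $n=1$, with the ancilla and meter encoded in one photon, linear optics suffices. For $n>1$, a mirror acting on the whole entangled probe is an idealization shared with Ref.~\cite{Zhong}, although the upper bounds do not rely on it. The exact optimum for a finite number $M>1$ of independently lost, entangled probes remains open.

\begin{thebibliography}{99}
\bibitem{AAV} Y. Aharonov, D. Z. Albert, and L. Vaidman, Phys. Rev. Lett. \textbf{60}, 1351 (1988).
\bibitem{Hosten} O. Hosten and P. Kwiat, Science \textbf{319}, 787 (2008).
\bibitem{Dixon} P. B. Dixon, D. J. Starling, A. N. Jordan, and J. C. Howell, Phys. Rev. Lett. \textbf{102}, 173601 (2009).
\bibitem{RMP} J. Dressel, M. Malik, F. M. Miatto, A. N. Jordan, and R. W. Boyd, Rev. Mod. Phys. \textbf{86}, 307 (2014).
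\bibitem{Jordan} A. N. Jordan, J. Mart\'inez-Rinc\'on, and J. C. Howell, Phys. Rev. X \textbf{4}, 011031 (2014).
\bibitem{Ferrie} C. Ferrie and J. Combes, Phys. Rev. Lett. \textbf{112}, 040406 (2014).
\bibitem{Dressel} J. Dressel, K. Lyons, A. N. Jordan, T. M. Graham, and P. G. Kwiat, Phys. Rev. A \textbf{88}, 023821 (2013).
\bibitem{Krafczyk} C. Krafczyk, A. N. Jordan, M. E. Goggin, and P. G. Kwiat, Phys. Rev. Lett. \textbf{126}, 220801 (2021).
\bibitem{Lyons} K. Lyons, J. Dressel, A. N. Jordan, J. C. Howell, and P. G. Kwiat, Phys. Rev. Lett. \textbf{114}, 170801 (2015).
\bibitem{Wang} Y.-T. Wang \textit{et al}., Phys. Rev. Lett. \textbf{117}, 230801 (2016).
\bibitem{Niu} Y. Niu, J. Li, L. Qin, and X.-Q. Li, arXiv:2611.09379.
\bibitem{Meers} B. J. Meers, Phys. Rev. D \textbf{38}, 2317 (1988).
\bibitem{Dual} Z.-R. Zhong, W.-J. Tan, Y. Chen, and Q.-L. Wu, Phys. Rev. A \textbf{108}, 032608 (2023).
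\bibitem{Polar} Z.-R. Zhong, Y. Chen, W.-J. Tan, X.-M. Hu, and Q.-L. Wu, arXiv:2309.11041.
\bibitem{Pang14} S. Pang, J. Dressel, and T. A. Brun, Phys. Rev. Lett. \textbf{113}, 030401 (2014).
\bibitem{Pang15} S. Pang and T. A. Brun, Phys. Rev. A \textbf{92}, 012120 (2015).
\bibitem{Zhong} Z.-R. Zhong, X.-L. Su, X.-M. Hu, and Q.-L. Wu, \textit{Entanglement-assist cyclic weak-value-amplification metrology}, arXiv:2406.03851.
\bibitem{Escher} B. M. Escher, R. L. de Matos Filho, and L. Davidovich, Nat. Phys. \textbf{7}, 406 (2011).
\bibitem{DM} R. Demkowicz-Dobrza\'nski and L. Maccone, Phys. Rev. Lett. \textbf{113}, 250801 (2014).
\bibitem{Birchall} P. M. Birchall, J. L. O'Brien, J. C. F. Matthews, and H. Cable, arXiv:1602.07561.
\bibitem{KK} S. A. Koppell and M. A. Kasevich, arXiv:2203.10137.
\bibitem{Belsley} A. Belsley, E. J. Allen, A. Datta, and J. C. F. Matthews, Phys. Rev. Lett. \textbf{128}, 230501 (2022).
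\bibitem{Gorecki} W. G\'orecki, F. Albarelli, S. Felicetti, R. Di Candia, and L. Maccone, arXiv:2409.18791.
\bibitem{Wildfeuer} C. F. Wildfeuer, arXiv:2608.25534.
\bibitem{Arieli} M. Arieli, A. Retzker, and T. Gefen, arXiv:2603.11807.
\bibitem{Liu} Q. Liu, Z. Hu, H. Yuan, and Y. Yang, Phys. Rev. Lett. \textbf{130}, 070803 (2023).
\bibitem{Kurdzialek} S. Kurdzia{\l}ek, W. G\'orecki, F. Albarelli, and R. Demkowicz-Dobrza\'nski, Phys. Rev. Lett. \textbf{131}, 090801 (2023).
\bibitem{Jahne} K. Jahne, B. Yurke, and U. Gavish, Phys. Rev. A \textbf{75}, 010301(R) (2007).
\bibitem{Korotkov} A. N. Korotkov, Phys. Rev. B \textbf{84}, 014510 (2011).
\bibitem{Fujiwara} A. Fujiwara and H. Imai, J. Phys. A \textbf{41}, 255304 (2008).
\bibitem{Fan} K. Fan, O. Taussky, and J. Todd, Monatsh. Math. \textbf{59}, 73 (1955).
\bibitem{KU} M. Kitagawa and M. Ueda, Phys. Rev. A \textbf{47}, 5138 (1993).
\end{thebibliography}

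\end{document}
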